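# Gaussian fluctuations of wave functions about a prescribed average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benet, Flores, Hernández-Saldaña, Izrailev, Leyvraz and Seligman postulated that a random orthogonal matrix with small prescribed intensities $I_{ij}$ has independent Gaussian elements, up to corrections of order $I_{ij}$. We prove a corrected form of this postulate. For every doubly stochastic $I$ that varies slowly over $L$ levels, we construct an ensemble with exactly these intensities, in which the amplitudes with $I_{ij}\ge I_*$ are Gaussian up to an error $O(1/(L^2I_*))$. This is the postulated order when $L$ is comparable to the width of the wave functions. The error is optimal, and for $L^2I_*\ll1$ there may be no Gaussian ensemble at all. We also show that the ensemble of maximal entropy can be non-Gaussian even for smooth intensities of order $1/N$.

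## 1. Introduction

The expansion of a chaotic eigenstate in the eigenbasis of a second Hamiltonian has a smooth envelope, about which the components fluctuate. Semi-classically, the envelope is determined by the classical eigenfunction $\int dp\,dq\,\delta(H_0-\epsilon)\delta(H-E)$ [1]. To describe the fluctuations, Benet et al. [2] treated the overlaps as elements of a random orthogonal matrix with given mean intensities $I_{ij}$. They regarded $1/I_{ij}$ as an effective dimension and predicted independent Gaussian amplitudes, with corrections $O(I_{ij})$. They presented this as a postulate and tested it numerically.

For constant intensities one can use the Haar measure, whose Gaussian approximation is well understood [3]. Gaussian eigenvector components have also been established for generalized Wigner matrices [4] and, with a Lorentzian envelope, for deformed Wigner matrices [5]. In those results the envelope is a consequence of the chosen Hamiltonian ensemble and cannot be prescribed freely.

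Ensembles with a given envelope have been studied by approximate methods, using Gaussian weights with orthogonality constraints [6] or maximal entropy [7]. On the rigorous side, Nechita, Ouyang and Szczepanek [8] showed that block averages of the intensities of a unitary matrix can approximate any doubly stochastic matrix. We know of no earlier theorem that gives both exact intensities and Gaussian amplitudes for a general envelope. In this paper we prove such a theorem, find the optimal size of the corrections, and exhibit two ways in which the postulate fails.

## 2. A random-matrix model

### 2.1. The problem and the results

A *profile* is an $N\times N$ doubly stochastic matrix $I$. An *$I$-ensemble* is a random orthogonal matrix $O$ with

$$\mathbb E\,O_{ij}^2=I_{ij}\qquad\text{for all }i,j.\tag{1}$$

For given spectra it defines the pair $H_0=\mathrm{diag}(E^{(0)})$, $H=O\,\mathrm{diag}(E)\,O^T$. By Birkhoff's theorem, (1) can always be met by a random permutation matrix. The question is whether it can be met with Gaussian *amplitudes* $z_{ij}=O_{ij}/\sqrt{I_{ij}}$.

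We call $I$ *smooth on the scale $L$*, where $1\le L\le N$, if

$$|I_{i+1,j}-I_{ij}|,\ |I_{i,j+1}-I_{ij}|\le \frac{I_{ij}}L,\qquad |I_{i+1,j+1}-I_{i+1,j}-I_{i,j+1}+I_{ij}|\le \frac{I_{ij}}{L^2}.\tag{2}$$

Two distinct positions form a *rim pair* if both lie within $L/10$ of the border of the matrix and each of their indices differs by at most one. For $p$ positions, $\mathbf z$ denotes the vector of their amplitudes and $\mathbf g$ a standard Gaussian vector in $\mathbb R^p$.

**Theorem 1.** *Let $I$ be smooth on the scale $L$, let $I_*\ge L^{-2}$, and put $r=L^2I_*$. There is an $I$-ensemble with the following property. Take any $p$ distinct positions with $I_{ij}\ge I_*$ that include no rim pair, and any $F\in C^4(\mathbb R^p)$ with polynomially bounded fourth derivatives. Then*

$$|\mathbb EF(\mathbf z)-\mathbb EF(\mathbf g)|\le C_F/r,\tag{3}$$

*where $C_F$ depends only on $F$. There is also an $I$-ensemble for which the error is at most $C_F/\sqrt r$, rim pairs included.*

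Estimate (3) covers all joint moments. For a profile obtained from a positive $C^2$ density on the closed unit square, the error is $O(1/N)$. For a periodic Lorentzian band of width $W\le N$, it is $O(1/W)$ within any fixed number of widths from the centre, uniformly in $N$. These are the corrections predicted in [2].

A classical eigenfunction may have a singular peak and forbidden regions, and then (2) fails. On a compact phase space, unfolding both energies by Weyl's law turns it into a density with uniform marginals. The next result allows such singularities, but gives no rate.

**Theorem 2.** *Let $\rho$ be an almost everywhere continuous probability density on $[0,1]^2$ with uniform marginals. Let $I_{ij}$ be $N$ times its integral over the $(i,j)$th square of side $1/N$. There are $I$-ensembles and sets $\mathcal G_N$ of positions, with $\sum_{\mathcal G_N}I_{ij}=N-o(N)$, such that the amplitudes at any fixed number of distinct positions of $\mathcal G_N$ converge in law to independent standard Gaussians.*

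The parameter $r$ is, in order of magnitude, the total intensity of an $L\times L$ square at the level $I_*$. The next theorem shows that $r$, rather than $1/I_*$, is the effective dimension. From now on $c$ and $C$ denote positive constants, absolute unless indicated.

**Theorem 3.** *Let $L\ge1$, $0<I_*\le c/L$ and $r=L^2I_*$. For every sufficiently large multiple $N$ of 3 there is a profile, smooth on the scale $L$ and bounded by $C/L$, with a central square on which $I_*\le I_{ij}\le CI_*$, such that in every $I$-ensemble:*

*(a) some joint fourth moment of amplitudes in the square differs from its Gaussian value by at least $c/r$;*

*(b) some amplitude in the square has $\mathbb E\min(z_{ij}^2,1)\le\frac14+Cr$.*

By (a), the order of (3) is optimal. The Gaussian value in (b) is $1-\sqrt{2/(\pi e)}>\frac12$. For small $r$, therefore, even the law of a single amplitude is wrong, however small the intensities are.

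In [2] the matrices are meant to be arbitrary apart from (1). A natural reading of this is the *maximum-entropy ensemble*, the $I$-ensemble of least relative entropy with respect to the Haar measure. It cannot replace the ensemble of theorem 1.

**Theorem 4.** *For every large multiple $N$ of 216 there is a profile, smooth on the scale $cN$ and with $c\le NI_{ij}\le C$, whose maximum-entropy ensemble satisfies $\mathbb Ez_{ij}^4\ge3+c$ and $\mathbb Ez_{ij}^6\le C$ at $cN^2$ or more positions.*

The bound on the sixth moment shows that these amplitudes stay away from the Gaussian in law as well.

The rest of this section constructs the ensemble of theorem 1. We spread a random signed permutation by two random rotations. The rotations blur the profile, but in a way that can be compensated exactly beforehand. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable and $\|\cdot\|$ for the Hilbert–Schmidt norm.

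### 2.2. A staircase of rotations

Let $2\le n\le N$ and $W_k=\{\max(1,k-n+1),\dots,k\}$. Let $G_1,\dots,G_N$ be independent, with $G_k$ Haar orthogonal on the coordinates $W_k$ and the identity elsewhere. Put

$$R=G_N\cdots G_1 .$$

Such products are familiar from the subgroup algorithm and from random matrix product states [9]. For $n=N$, $R$ is Haar distributed.

On average, conjugation by $G_k$ replaces the entries of a diagonal matrix in $W_k$ by their mean. For $x\in\mathbb R^N$ define $\bar x_0=0$ and $\bar x_k=\bar x_{k-1}+(x_k-\bar x_{k-1})/|W_k|$. The last factor acting on coordinate $i$ has index $\kappa(i)=\min(i+n-1,N)$. Hence

$$\mathbb E[R\,\mathrm{diag}(x)R^T]=\mathrm{diag}(Kx),\qquad (Kx)_i=\bar x_{\kappa(i)} .\tag{4}$$

The matrix $K_{ik}=\mathbb ER_{ik}^2$ is doubly stochastic. It vanishes for $k>\kappa(i)$, and otherwise

$$K_{ik}=n^{-1}(1-1/n)^{\kappa(i)-\max(k,n)}.\tag{5}$$

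**Lemma 1.** *Let $u_{ik}=n^{-1}e^{-|i-k|/(4n)}$ and $Q=\sum_kx_kR_{ik}R_{i'k}$. For integers $2\le q\le n/2$,*

$$\|R_{ik}^2\|_q\le C_qu_{ik},\qquad \|Q-\mathbb EQ\|_q^2\le C_q\sum_ku_{ik}u_{i'k}x_k^2 .$$

*Proof.* Multiply $e_i^T$ successively by $G_N,G_{N-1},\dots$. From $G_{\kappa(i)}$ on, each $G_l$ makes the part of the vector in $W_l$ uniform on a sphere, after which coordinate $l$ no longer changes. For $n\le k\le\kappa(i)$, therefore, $R_{ik}^2$ has the law of $\beta_k\prod_{k<l\le\kappa(i)}(1-\beta_l)$, with independent $\mathrm{Beta}(\frac12,\frac{n-1}2)$ variables $\beta_l$. For $k<n$ the law is the same as for $k=n$. The first bound follows from

$$\mathbb E\beta^q\le C_qn^{-q},\qquad \mathbb E(1-\beta)^q=\prod_{s=0}^{q-1}\frac{n-1+2s}{n+2s}\le e^{-q/(2n)}.$$

For the second bound, let $\mathcal F_k$ be generated by $G_k,\dots,G_N$, and let $y,y'$ be rows $i,i'$ of $G_N\cdots G_k$. Averaging over $G_1,\dots,G_{k-1}$ gives $\mathbb E[Q|\mathcal F_k]=\sum_lx'_ly_ly'_l$. Here $x'$ is deterministic, equals $\bar x_{k-1}$ on $W_k\setminus\{k\}$, and equals $x_k$ at $k$.

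Neither the coordinates outside $W_k$ nor the sum $\sum_{l\in W_k}y_ly'_l$ depend on $G_k$, and $y_ky'_k=R_{ik}R_{i'k}$. The martingale increments of $Q$ are thus

$$(x_k-\bar x_{k-1})\bigl(R_{ik}R_{i'k}-\mathbb E[R_{ik}R_{i'k}|\mathcal F_{k+1}]\bigr).$$

By the inequalities of Burkholder [10] and Minkowski, martingale increments $d_k$ satisfy $\|\sum d_k\|_q^2\le C_q\sum\|d_k\|_q^2$. This gives the claim with $x_k^2+\bar x_{k-1}^2$ in place of $x_k^2$.

It remains to absorb $\bar x_{k-1}^2$. On the first $n+1$ indices the weights $u_{ik}u_{i'k}$ are mutually comparable, and Hardy's inequality gives $\sum_{k\le n}\bar x_k^2\le4\sum_{k\le n}x_k^2$. For $k>n$, convexity gives $\bar x_k^2\le Cn^{-1}\sum_{l\le k}e^{-(k-l)/n}x_l^2$. The weights change between $l$ and $k$ by a factor of at most $e^{(k-l)/(2n)}$, so summing over $k$ completes the proof. ∎

### 2.3. Compensating the blur

The matrix $K$ can be inverted on any vector $h$ whose last $n$ components are equal. Put

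$$x_k=h_1\quad(k\le n),\qquad x_{t+n-1}=h_{t-1}+n(h_t-h_{t-1})\quad(2\le t\le N-n+1).\tag{6}$$

Then $\bar x_{t+n-1}=h_t$, so $Kx=h$. To remove the restriction on $h$ we fold the staircase.

Assume $N\ge10n$. Let $\sigma_1(1),\dots,\sigma_1(N)$ list the indices in the order $1,3,5,\dots,6,4,2$, and let $\Sigma e_t=e_{\sigma_1(t)}$. Let $\Omega$ rotate each pair of coordinates $(2s-1,2s)$, $s\le n$, by $45^\circ$. Let $P$ average a vector over each of these pairs, leaving the other components unchanged. Let $J$ reverse the order of the coordinates, and put $P'=JPJ$.

Given $f\in\mathbb R^N$, put $\tilde f=(2-P')f$ and

$$f'_{2s}=\tilde f_{2n},\qquad f'_{2s-1}=\tilde f_{2s-1}+\tilde f_{2s}-\tilde f_{2n}\quad(s\le n),\qquad f'_i=\tilde f_i\quad(i>2n).$$

The vector $h_t=f'_{\sigma_1(t)}$ ends in $n$ equal components. Define $D_1f=x$ by (6), and $U_1=\Omega\Sigma R$. By (4),

$$\mathbb E[U_1\mathrm{diag}(D_1f)U_1^T]=\Omega\,\mathrm{diag}(f')\,\Omega^T,$$

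and the diagonal of this matrix is $Pf'=P(2-P')f$.

Now let $(U,D,\sigma)$ be either $(U_1,D_1,\sigma_1)$ or its mirror image $(JU_1,D_1J,N+1-\sigma_1)$, with equal probabilities. We call this choice the *orientation*. For a given orientation, let $M(f)=\mathbb E[U\mathrm{diag}(Df)U^T]$ and let $Tf$ be its diagonal. The operators $1-P$ and $1-P'$ act on disjoint coordinates, so the mean over orientations is

$$\mathbb E\,T=\tfrac12P(2-P')+\tfrac12P'(2-P)=1.\tag{7}$$

The map $D$ preserves constant vectors and the sum of the components, since each step defining it does.

Call a linear form $\sum_l\lambda_l(f_{l+1}-f_l)$ an *$m$-increment near $i$* if $\sum|\lambda_l|\le Cm$ and only indices with $|l-i|\le Cn$ occur. Each $h_t-h_{t-1}$ is a 1-increment near $\sigma_1(t)$. This includes the junctions, because $f'$ and $\tilde f$ agree at $2n-1$ and $2n$. Consequently:

- $(Df)_k-f_{\sigma(k)}$ is an $n$-increment near $\sigma(k)$.
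- $M(f)_{ii}-f_i$ is a 1-increment near $i$.
- For $i\ne i'$, $M(f)_{ii'}$ is an $n$-increment near $i$ if $\{i,i'\}$ is a rotated pair, and is zero otherwise.

Every row $i$ of $U$ combines at most two rows $t$ of $R$, with $|\sigma(t)-i|\le1$. Also $|\sigma(t)-\sigma(k)|\le2|t-k|$. Hence lemma 1 holds for $U$, given its orientation, with $u_{ik}$ replaced by

$$w_{ik}=n^{-1}e^{-|i-\sigma(k)|/(8n)}.$$

### 2.4. A permutation with given mean

We use a standard form of unbiased rounding [11]. A real flow in a network with integer supplies and demands is the mean of a random integer flow whose value on each arc is the original value rounded up or down.

In particular, a non-negative array with integer row and column sums is the mean of an integer array with the same sums, in which every entry and every initial partial sum of a column is rounded up or down. To see this, let the entries of each column feed successively into a directed path.

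Divide the indices into intervals of length at least two, called *strips*. A product $a\times b$ of two strips is a *cell*.

**Lemma 2.** *Let $B$ be a positive profile whose entries within each cell differ by a factor of at most $25/24$. There is a random permutation matrix $\Pi$ with $\mathbb E\Pi=B$ such that, for every rectangle $\mathcal R$ of $u\times v$ cells and every outcome,*

$$\Bigl|\sum_{\mathcal R}(\Pi-B)_{kl}\Bigr|\le2\max(u,v).\tag{8}$$

*Proof.* Let $A$ average over strips, and put $\bar B=ABA$. Then $B$ is the mean of

$$B^1=\bar B+3(1-A)BA,\qquad B^2=\bar B+3AB(1-A),\qquad B^3=\bar B+3(1-A)B(1-A).$$

These are profiles with the same cell sums as $B$. It suffices to treat each and to choose among the three at random.

For $B^1$, round the array $\sum_{l\in b}B^1_{kl}$, indexed by $(k,b)$. This assigns every row to a column strip, with $|b|$ rows going to $b$. Match these rows uniformly to the columns of $b$. The mean is $B^1$, because $B^1_{kl}$ is constant for $l\in b$. The rounding of the partial sums gives (8). The case of $B^2$ is the transpose.

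Write $B^3_{kl}=\bar B_{kl}(1+\psi_{kl})$. Then $|\psi_{kl}|\le\frac14$, and $\psi$ has zero row and column sums within each cell. Round the array of cell sums to integers $m_{ab}$. Any permutation with these cell counts satisfies (8).

Independently in each column strip $b$, distribute the columns uniformly among the row strips, giving $m_{ab}$ of them to $a$. Strip $a$ receives a set $S_a$ of $|a|$ columns. On cells with $m_{ab}\ge1$, put $\varphi=\psi/\tau_{ab}$, where

$$\tau_{ab}=1-\frac1{|a|}+\frac{m_{ab}-1}{|a|(|b|-1)}\ge\frac12 .$$

The numbers

$$\frac1{|a|}\Bigl(1+\varphi_{kl}-\frac1{|a|}\sum_{l'\in S_a}\varphi_{kl'}\Bigr),\qquad k\in a,\ l\in S_a,$$

form a doubly stochastic matrix. By Birkhoff's theorem we can match $a$ to $S_a$ with these probabilities.

Condition on the counts and on $l\in S_a$, where $l\in b$. The sum over $l'$ then has mean $\varphi_{kl}[1-(m_{ab}-1)/(|b|-1)]$, since the other strips contribute zero. So $k$ is matched to $l$ with probability $(1+\psi_{kl})/|a|$. Multiplying by $\mathbb P(l\in S_a)=\mathbb Em_{ab}/|b|$ gives $B^3_{kl}$. ∎

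### 2.5. The ensemble

In theorem 1 we may assume $I_*\le1$. Then $r\le L^2$ and the amplitudes concerned satisfy $|z_{ij}|\le L$, so for bounded $L$ any $I$-ensemble will do. For large $L$ and a small absolute constant $\gamma$, take

$$n=\lfloor\gamma L\rfloor\quad\text{(first ensemble)},\qquad n=\lfloor\gamma Lr^{-1/4}\rfloor\quad\text{(second ensemble)}.$$

In both cases $n\ge\gamma\sqrt L-1$. Put $\varepsilon=1/(n^2I_*)$, which is of order $1/r$ or $r^{-1/2}$, respectively.

Let $(V,D',\sigma')$ be an independent copy of $(U,D,\sigma)$, with associated $T'$ and $w'$, and put $B=DID'^T$. From (2),

$$I_{i'j'}\le e^{2(|i-i'|+|j-j'|)/L}I_{ij}.\tag{9}$$

Near $(i,j)$, an $m$-increment of $I$ in one index is therefore $O(m/L)I_{ij}$. Applying an $m'$-increment in the other index as well gives $O(mm'/L^2)I_{ij}$. It follows that

$$B_{kl}=I_{\sigma(k)\sigma'(l)}(1+O(\gamma)).\tag{10}$$

The rows and columns of $B$ sum to one, so $B$ is a positive profile for small $\gamma$.

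Choose strips with lengths between $\ell$ and $2\ell$, where $\ell=\min(n,\lceil2I_*^{-1/2}\rceil)$. By (9) and (10) we can fix $\gamma\le1/32$ so small that lemma 2 applies. Since $\varepsilon\le C$, the length $\ell$ is comparable to $I_*^{-1/2}$.

Given the orientations, draw $\Pi$ from lemma 2, independently of the two staircases. With independent diagonal matrices of uniform signs $S_1,S,S_2$, define

$$O=S_1\,U\,S\,\Pi\,V^T\,S_2 .\tag{11}$$

This matrix is orthogonal. Averaging over the signs, the staircases and $\Pi$ turns $O_{ij}^2$ into $(TIT'^T)_{ij}$. The orientations are independent, so (7) shows that (1) holds exactly at every position.

## 3. Analytical results

### 3.1. Smooth profiles: proof of theorem 1

By the first remark of section 2.5, we may assume that $n$ is large in terms of $F$. Label the positions $(i_\alpha,j_\alpha)$ and their intensities $I_\alpha$. Let $\pi$ be the permutation of $\Pi$ and $s_k$ the signs in $S$. Then

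$$\mathbf z=\sum_ks_k\xi_k,\qquad \xi_k^\alpha=\pm U_{i_\alpha k}V_{j_\alpha\pi(k)}/\sqrt{I_\alpha}.$$

We show that the vectors $\xi_k$ are small and that $\Gamma=\sum_k\xi_k\xi_k^T$ is close to the identity. In the first three steps we condition on the orientations, $\Pi$, $S_1$ and $S_2$.

*Size of the terms.* Put $v_k^\alpha=w_{i_\alpha k}w'_{j_\alpha\pi(k)}/I_\alpha$. The weights vary by a bounded factor on a cell. Applying (8) to single cells, and then (9) and (10), gives

$$\sum_kw_{ik}w'_{j\pi(k)}\le C\sum_{k,l}w_{ik}w'_{jl}(B_{kl}+\ell^{-2})\le C(I_{ij}+I_*).$$

Together with lemma 1, this yields

$$v_k^\alpha\le\varepsilon,\qquad \sum_kv_k^\alpha\le C,\qquad \|(\xi_k^\alpha)^2\|_q\le C_qv_k^\alpha .\tag{12}$$

*Fluctuations of $\Gamma$.* Apply lemma 1 to $U$ at fixed $V$, with $x_k=V_{j_\alpha\pi(k)}V_{j_\beta\pi(k)}$, and average over $V$ using Minkowski's inequality. Then apply the lemma to $V$, with coefficient $y_k=\mathbb EU_{i_\alpha k}U_{i_\beta k}$ at the index $\pi(k)$. These coefficients satisfy $y_k^2\le Cw_{i_\alpha k}w_{i_\beta k}$. If $\bar\Gamma$ is the mean of $\Gamma$ over both staircases, the two estimates give

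$$\|\Gamma_{\alpha\beta}-\bar\Gamma_{\alpha\beta}\|_q^2\le C_q\sum_kv_k^\alpha v_k^\beta\le C_q\varepsilon .\tag{13}$$

*The value of $\bar\Gamma$.* With $y'_l=\mathbb EV_{j_\alpha l}V_{j_\beta l}$, we have $\bar\Gamma_{\alpha\beta}=\pm y^T\Pi y'/\sqrt{I_\alpha I_\beta}$. The vector $y$ vanishes unless the two rows coincide or form a rotated pair, and similarly for $y'$. Thus $\bar\Gamma_{\alpha\beta}=0$ unless $\alpha=\beta$ or the positions form a rim pair.

In the remaining cases we first replace $\Pi$ by $B$. The vector $y$ combines at most two rows $t$ of $K$, with $|\sigma(t)-i_\alpha|\le1$. By (5), such a row is a positive combination of indicators of intervals ending at $\kappa(t)$. The intervals of length at least $s$ have total coefficient at most $Cn^{-1}e^{-s/n}$. The same holds for $y'$.

Consider the product $\mathcal R$ of two such intervals, of lengths $s$ and $s'$. On the cells meeting it, $B_{kl}\le CI_\alpha e^{4(s+s')/L}$. Enclose $\mathcal R$ between two rectangles of whole cells, which differ in at most $C\ell(s+s'+\ell)$ positions. By (8),

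$$\Bigl|\sum_{\mathcal R}(\Pi-B)_{kl}\Bigr|\le C(s+s'+\ell)\bigl(\ell^{-1}+\ell I_\alpha e^{4(s+s')/L}\bigr).$$

Since $\ell^{-1}\le C\ell I_\alpha$, summation over the intervals gives

$$|y^T(\Pi-B)y'|\le C(\ell/n)I_\alpha\le C\sqrt\varepsilon\,I_\alpha .$$

Next, $y^TBy'$ is obtained by applying the form $f\mapsto M(f)_{i_\alpha i_\beta}$ to the row index of $I$, and its counterpart to the column index. By section 2.3, it equals $I_\alpha(1+O(1/L))$ if $\alpha=\beta$, and is $O(n/L)I_\alpha$ for a rim pair.

Put $\Delta=\varepsilon$ if there is no rim pair, and $\Delta=\varepsilon+(n/L)^2$ otherwise. Since $1/L\le\sqrt\varepsilon$, we conclude with (13) that

$$\|\Gamma_{\alpha\beta}-\delta_{\alpha\beta}\|_q^2\le C_q\Delta .\tag{14}$$

All bounds are uniform in the conditioning, which we now remove.

*Gaussian comparison.* Suppose that the fourth derivatives of $F$ are $O((1+|\mathbf z|^2)^d)$. At fixed $\xi$, replace the signs $s_k$ one at a time by standard Gaussians, following Lindeberg. The first three moments agree, so by Taylor's formula the mean of $F$ changes by at most

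$$C_F(1+\mathrm{tr}\,\Gamma)^d\sum_k|\xi_k|^4 .$$

By (12) and the Cauchy–Schwarz inequality, this has expectation at most $C_F\varepsilon$.

We are left with $\mathbb E\Phi(\Gamma)$, where $\Phi(\Gamma)$ is the Gaussian average of $F$ with covariance $\Gamma$. Along the segment from $1$ to $\Gamma$, each derivative of $\Phi$ applies $\frac12\sum(\Gamma-1)_{\alpha\beta}\partial_\alpha\partial_\beta$ to $F$. Hence $\Phi(\Gamma)-\Phi(1)$ is a linear function of $\Gamma-1$, plus a remainder bounded by $C_F\|\Gamma-1\|^2(1+\mathrm{tr}\,\Gamma)^d$.

The linear term has mean zero. Indeed, $\mathbb E\Gamma_{\alpha\alpha}=1$ by (1), and the signs $S_1,S_2$ make the other means vanish. By (14), the remainder has mean at most $C_F\Delta$.

Finally, $\Delta\le C/r$ in the first ensemble when there is no rim pair, and $\Delta\le C/\sqrt r$ always in the second. ∎

### 3.2. Classical eigenfunctions: proof of theorem 2

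Here we use independent Haar rotations in energy windows, a device familiar from work on eigenstate thermalization [12]. We combine it with a block construction close to that of [8]. The additional task is to make (1) exact.

Fix a small $\delta>0$ and divide the indices into $m$ strips of nearly equal length. On each cell let $I^0$ be the minimum of $I$, replaced by zero if it is below $\delta^2/N$. The infimum of $\rho$ over a shrinking neighbourhood of a point tends to $\rho$ almost everywhere. By monotone convergence we can fix $m$ so that $\sum(I-I^0)_{ij}\le3\delta^2N$ for all large $N$.

Let $\phi_a$ and $\phi'_b$ be the row and column sums of $I^0$ on the strips $a$ and $b$. Call a strip *good* if its sum is at least $1-\delta$. At most $3\delta N$ rows and $3\delta N$ columns lie outside good strips.

Set $I^0=0$ on the cells for which neither strip is good, and update $\phi,\phi'$. This does not affect the good strips. Let $\mathcal G_N$ consist of the positions whose two strips are good and for which $I^0_{ij}\ge(1-\delta)I_{ij}>0$. Its complement has total intensity at most $9\delta N$.

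Send a unit flow out of each row and into each column, as follows. The amount $(I-I^0)_{ij}$ goes directly from $i$ to $j$. The rest passes through one node for the row strip and one for the column strip, the arc $a\to b$ carrying $\sum_{a\times b}I^0_{ij}$. Round this flow. The direct arcs give a partial permutation matrix with mean $I-I^0$. Call the unmatched rows and columns *free*.

A row in $a$ is free with probability $\phi_a$, and the number of free rows in $a$ is $N_a=\phi_a|a|+O(1)$. Likewise there are $N'_b=\phi'_b|b|+O(1)$ free columns in $b$. Let $m_{ab}$ be the rounded flow on $a\to b$. Complete the permutation with $m_{ab}$ further ones in each cell. Then rotate the free rows of each strip, and the free columns of each strip, by independent Haar matrices.

If $i$ and $j$ are free, the conditional intensity of the entry is

$$\frac{m_{ab}}{N_aN'_b}=(1+o(1))\frac{I^0_{ij}}{\phi_a\phi'_b}.$$

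Both are free with probability at most $\min(\phi_a,\phi'_b)$, and $\max(\phi_a,\phi'_b)\ge1-\delta$ wherever $I^0>0$. The profile $I'$ of this ensemble therefore satisfies $(1-2\delta)I'\le I$ for large $N$. With probability $2\delta$, use instead a random permutation with mean $[I-(1-2\delta)I']/(2\delta)$. The mixture satisfies (1).

Take $p$ distinct positions of $\mathcal G_N$. With probability $1-O(p\delta)$, the rotated matrix is used and all their rows and columns are free. Condition on such a flow. Independent signs can be inserted between the Haar factors without changing the law.

Lemma 1 in the Haar case now gives (12) and (13) with $\varepsilon=O(1/N)$ and constants depending on $m$ and $\delta$. The matrix $\bar\Gamma$ is diagonal, with entries $1+O(\delta)$. By the Lindeberg replacement, the amplitudes are asymptotically independent Gaussians with these variances, uniformly in the positions and the flow. Letting $\delta$ tend to zero sufficiently slowly with $N$ completes the proof. ∎

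### 3.3. A weak satellite band: proof of theorem 3

Both kinds of deviation rest on a quantitative form of the classical obstruction to $3\times3$ unitary matrices with zero diagonal [8, 13].

**Lemma 3.** *Divide the rows and the columns of an orthogonal matrix into three groups each, giving blocks $O^{ab}$ with $a,b\in\{0,1,2\}$. Then $Y=O^{00}$ satisfies*

$$\|Y-YY^TY\|\le\|O^{02}\|+\|O^{20}\|+\|O^{11}\|.$$

*Proof.* The identity $O=OO^TO$ gives $Y=\sum_{a,b}O^{0b}(O^{ab})^TO^{a0}$. The terms with $a=0$ sum to $Y$, and so do those with $b=0$. Hence the terms with $a,b\ge1$ sum to $YY^TY-Y$. Group them as $b=2$, $(a,b)=(2,1)$ and $(a,b)=(1,1)$. The bound follows because every submatrix of $O$ is a contraction. ∎

Let $Z=\sum_{x\in\mathbb Z}\mathrm{sech}(x/2L)$, which is comparable to $L$, and let $\chi$ be the $N$-periodization of $Z^{-1}\mathrm{sech}(x/2L)$. Take a main band and a weak satellite,

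$$I_{ij}=(1-\theta)\chi(j-i-N/3)+\theta\chi(j-i),\qquad \theta=ZI_*\cosh(\Lambda/2),$$

where $\Lambda$ is a large absolute constant fixed below. Once it is fixed, we choose the constant in the hypothesis $I_*\le c/L$ so that $\theta\le1/24$. Condition (2) follows from $|\mathrm{sech}'|,|\mathrm{sech}''|\le\mathrm{sech}$.

For both rows and columns, let group 0 be a central interval of length $\lceil\Lambda L\rceil$. On the resulting square $I_*\le I_{ij}\le CI_*$ for large $N$, and the row and column sums within the square are at most $2\theta$. Let group 1 consist of the rows within $N/12$ of $N/6$, and of the columns within $N/12$ of $5N/6$.

As $N\to\infty$, $\mathbb E\|O^{11}\|^2\to0$. Up to terms $o(1)$, only the tails of the satellite contribute to $O^{02}$ and $O^{20}$. Each contribution is at most $C_0\theta L$, with $C_0$ independent of $\Lambda$. On the other hand,

$$\omega:=\mathbb E\|Y\|^2\ge(\Lambda-C_0)\theta L .$$

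By lemma 3 we can fix $\Lambda$ so that, for large $N$ and every $I$-ensemble,

$$\mathbb E\|Y-YY^TY\|^2\le\omega/16,\qquad cr\le\omega\le Cr.\tag{15}$$

For (a), the Cauchy–Schwarz inequality and (15) give $\mathbb E\,\mathrm{tr}(Y^TY)^2\ge3\omega/4$. Independent Gaussian entries would give

$$\sum_i\Bigl(\sum_jI_{ij}\Bigr)^2+\sum_j\Bigl(\sum_iI_{ij}\Bigr)^2+\sum_{i,j}I_{ij}^2\le6\theta\omega\le\omega/4,$$

with sums over the square. The trace consists of at most $CL^4$ monomials of degree four in the amplitudes, with coefficients at most $CI_*^2$. The mean of one of them must therefore deviate by at least $c\omega/(L^4I_*^2)\ge c/r$.

For (b), the event $\mathcal A=\{\|Y\|^2\le\frac12\}$ has probability at least $1-2\omega$. On it $\|Y\|\le2\|Y-YY^TY\|$, so (15) gives $\mathbb E[\|Y\|^2\mathbf 1_{\mathcal A}]\le\omega/4$. Some amplitude thus has $\mathbb E[z_{ij}^2\mathbf 1_{\mathcal A}]\le\frac14$, and for it $\mathbb E\min(z_{ij}^2,1)\le\frac14+2\omega$. ∎

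### 3.4. The maximum-entropy ensemble: proof of theorem 4

We take the mean of two profiles. We shall show that choosing between them at random costs less entropy than realizing their mean in a single matrix.

Write $\mathrm{vol}$ for the normalized Haar measure and $\mathcal S$ for relative entropy with respect to it. If some $I$-ensemble has finite $\mathcal S$, the minimizer $\mu$ exists and is unique, by compactness, lower semicontinuity and strict convexity.

Put $|X|=\|X\|/\sqrt N$ and $d=N(N-1)/2$. We use Szarek's estimate [14]: in this metric, a ball of radius $t\le1$ in $O(N)$ has volume between $(ct)^d$ and $(Ct)^d$. The covering and packing numbers at scale $t$ therefore lie between $(c/t)^d$ and $(C/t)^d$.

*The profile.* Divide the indices into three large strips of length $\nu=N/3$, and each of these into 72 small strips of length $m=N/216$. Let $I^{(1)}$ equal $1/\nu$ on the three large diagonal cells. Let $I^{(2)}$ equal $1/m$ on the 216 small cells obtained by shifting the columns of the small diagonal cells cyclically by $\nu$. Both vanish elsewhere. For a small $\eta>0$, put

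$$I^\circ_{ij}=\tfrac12(1-\eta^2)\bigl(I^{(1)}_{ij}+I^{(2)}_{ij}\bigr)+\eta^2/N .$$

Let $I_{ij}$ be the cyclic average of $I^\circ_{i+u,j+v}$ over $0\le u,v<h$, where $h=\lfloor\eta^2m/100\rfloor$. Then $\eta^2\le NI_{ij}\le C$. The first and mixed differences are $O(1/(Nh))$ and $O(1/(Nh^2))$, so (2) holds with $L=c(\eta)N$. Until we fix $\eta$, all other constants are independent of it.

*An upper bound for $\mathcal S(\mu)$.* The *weight* of a set of positions is the sum of $O_{ij}^2$ over it. Let $\mathcal E_k$ be the set of orthogonal matrices with weight at most $\eta^2N/4$ outside the support of $I^{(k)}$. It contains the ball of radius $\eta/2$ about every orthogonal matrix carried by that support. Using a packing of $O(\nu)^3$ for $k=1$ and a single ball for $k=2$, we get

$$\mathrm{vol}\,\mathcal E_1\ge e^{-CN^2}\eta^{\,d-3\nu(\nu-1)/2},\qquad \mathrm{vol}\,\mathcal E_2\ge e^{-CN^2}\eta^{\,d}.$$

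By permutation symmetry, the Haar measure conditioned on $\mathcal E_k$ has the profile $(1-t)I^{(k)}_{ij}+t/N$ for some $0\le t\le\eta^2$. Mix it with the Haar measure to reach $t=\eta^2$. Then average over $k=1,2$ and over the cyclic shifts $u,v$. The result is an $I$-ensemble, and convexity gives

$$\mathcal S(\mu)\le\tfrac{90}{24}\nu^2\log(1/\eta)+CN^2.\tag{16}$$

*Matrices close to the profile.* Denote the large blocks $(a,a)$, $(a,a+1)$ and $(a,a+2)$ of $O$ by $X_a$, $Y_a$ and $Z_a$, with $a$ taken modulo 3. Call a position *forbidden* if it lies in neither support. Let $\mathcal E$ be the set of orthogonal matrices with forbidden weight at most $2\eta^2N$ and with $\|X_a\|^2\le0.6\nu$ for all $a$. We bound its volume by covering it.

For $O\in\mathcal E$, apply lemma 3 with the row strips $a,a-1,a+1$ and the column strips $a,a+1,a+2$, in that order. The three blocks on the right are the $Z$ blocks, so $|X_a-X_aX_a^TX_a|\le C\eta$.

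Every $s\in[0,1]$ lies within $\frac43s(1-s^2)$ of 0 or 1. Rounding the singular values of $X_a$ therefore gives a partial isometry $\hat X_a$ with $|X_a-\hat X_a|\le C\eta$. Its rank is at most $2\nu/3$ for small $\eta$. By orthogonality, with errors measured in $|\cdot|$,

$$\hat X_a\hat X_a^T=1-Y_aY_a^T+O(\eta),\qquad \hat X_a^T\hat X_a=1-Y_{a-1}^TY_{a-1}+O(\eta).\tag{17}$$

The entries of $O$ on the support of $I^{(2)}$ range in a unit ball of dimension $216m^2=\nu^2/24$. We can thus divide $\mathcal E$ into at most $(3/\eta)^{\nu^2/24}$ classes, within each of which the $Y_a$ vary by $O(\eta)$.

Fix one member of a class, and let $P_a,Q_a$ be the projections onto the range and the initial space of its $\hat X_a$. By (17), every member has $\hat X_a\hat X_a^T=P_a+O(\eta)$ and $\hat X_a^T\hat X_a=Q_a+O(\eta)$. Hence $W=P_a\hat X_aQ_a$ satisfies $W=X_a+O(\eta)$ and $W^TW=Q_a+O(\eta)$.

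By polar decomposition, $X_a$ is within $C\eta$ of an isometry from the range of $Q_a$ onto that of $P_a$. These isometries form a copy of an orthogonal group of dimension at most $\frac12(2\nu/3)^2$. The three blocks together contribute dimension at most $16\nu^2/24$, and the forbidden part of $O$ is $O(\eta)$. So $e^{CN^2}\eta^{-17\nu^2/24}$ balls of radius $C\eta$ cover $\mathcal E$, and

$$-\log\mathrm{vol}\,\mathcal E\ge\bigl(\tfrac{91}{24}\nu^2-\tfrac32\nu\bigr)\log(1/\eta)-CN^2.\tag{18}$$

Relative entropy satisfies $\mathcal S(\mu)\ge-\mu(\mathcal E)\log\mathrm{vol}\,\mathcal E-\log2$. Since $90/91<0.99$, (16) and (18) allow us to fix $\eta$ so small that $\mu(\mathcal E)\le0.99$ for all large $N$.

*The amplitudes.* Remove the last $h$ indices from each small strip, and call the remainder a *core*. On products of cores, $I=I^\circ$. All other positions have total weight at most $\eta^2N/50$ in any orthogonal matrix.

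If $O\notin\mathcal E$, it follows that either the forbidden core blocks, or the core blocks of some $X_a$, exceed their mean total weight by at least $\eta^2N/2$. This happens with probability at least $0.01$. There are only $216^2$ core blocks, so one of them, $X$, satisfies

$$\mathrm{Var}\,\|X\|^2\ge cN^2\ge c\,(\mathbb E\|X\|^2)^2.$$

Averaging $\mu$ over rotations of a core preserves (1) and does not increase $\mathcal S$. By uniqueness, $\mu$ is invariant under these rotations. Each entry of $X$ thus has the law of $u^TXv$, with independent uniform unit vectors $u,v$ of dimension $m'=m-h$. The moments of the sphere give

$$\mathbb Ez_{ij}^4=\frac{3m'^2}{(m'+2)^2}\,\frac{\mathbb E\|X\|^4+2\,\mathbb E\,\mathrm{tr}(X^TX)^2}{(\mathbb E\|X\|^2)^2}\ge3+c$$

for large $N$. Since $X$ is a contraction, we also have $\mathbb Ez_{ij}^6\le15/(m'I_{ij})^3\le C$. Both bounds hold at all $m'^2\ge cN^2$ positions of $X$. ∎

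## 4. Conclusion

We have constructed orthogonal ensembles with exactly prescribed intensities and proved that their amplitudes are Gaussian. For smooth profiles the optimal error is $1/(L^2I_*)$. It reduces to the order postulated in [2] when $L$ is comparable to $1/I_*$. For neighbouring entries near the border we obtain only the square root of this error, and for singular classical eigenfunctions only convergence. All statements concern ensembles, not individual Hamiltonians.

Two qualifications of the postulate are necessary. When $L^2I_*$ is small, orthogonality alone can force an excess of small amplitudes, with no scars in the model. When it is large, a Gaussian ensemble exists, but maximizing the entropy need not select one.
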